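\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unique mutation cycles via steady forks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Zhu that the
labeled mutation graph of a nucleus-extension quiver has exactly one simple
cycle. This theorem contains the uniqueness conjecture of Fomin and Neville.
We single out two vertices and replace acyclicity, in Warkentin's definition of
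a fork, by a condition that is invariant under mutation at those two vertices.
One propagation theorem for the resulting forks shows that a reduced closed walk
can mutate at any other vertex only when it is a source or a sink.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The \emph{quiver mutations} of Fomin and Zelevinsky \cite{FZ02} are the edges of
a graph whose vertices are labeled quivers. Its connected components are the
\emph{labeled mutation graphs}, and their cycles record the relations among
mutations. A basic tool for excluding cycles is Warkentin's notion of a
\emph{fork} \cite{War14}. It shows, for example, that an acyclic quiver with at
least three vertices and at least two arrows between any two of them has only
one simple cycle in its mutation graph; see \cite[Section~2]{Erv24}.

For all $n\ge4$ and $k\ge1$, Fomin and Neville \cite{FN25} found $n$-vertex
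quivers lying on a simple cycle of length $n+4k$. They conjectured that the
mutation graph has no other simple cycle, and settled the case $n=4$. Ervin and
Neville \cite{EN25} explained and generalized these cycles by means of reddening
sequences of triangular extensions, building on work of Cao and Li \cite{CL19}.
Li and Zhu \cite[Theorem~5.3]{LZ26} then proved the conjecture, and extended it
to the larger family of \emph{nucleus-extension quivers}. Their proof follows
three mutation statuses and two types of nucleus through a list of transitions,
each verified by locating cyclic triangles and vortices.

This paper gives a shorter proof of the theorem of Li and Zhu
(Theorem~\ref{thm:main}), using only the mutation rule. Call the vertices $1,2$
\emph{special} and the others \emph{ordinary}. Roughly, a quiver is
\emph{steady} if its ordinary vertices keep one acyclic order under all special
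mutations. Steadiness passes to subquivers and to triangular extensions, so it
can replace acyclicity in the definition of a fork. We show that a reduced
mutation sequence starting at a steady quiver produces such a fork at every
ordinary mutation. Applying this to a closed walk in both directions leaves only
one possible cycle. No nuclei, vortices or lists of transitions are needed, and
the argument works for every steady quiver.

The scheme of propagating a fork is Warkentin's \cite[Lemmas~2.5 and~2.8]{War14};
a parallel theory appears in \cite[Section~6]{FN25}, and other generalizations
of forks in \cite{War14,Erv24,BN26}. From Li and Zhu we take the ideas of
following the alternating mutations at two vertices and of covering a quiver by
subquivers that each omit one part of a decomposition.

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} fixes notation and computes the effect of
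special mutations. Section~\ref{sec:steady} defines steady quivers and steady
forks. Section~\ref{sec:mutation} proves the propagation theorem and deduces
that there is at most one simple cycle. Section~\ref{sec:cycle} treats
nucleus-extension quivers.

\section{Preliminaries}\label{sec:preliminaries}

General background can be found in \cite{FWZ}. Put $[a,b]=\{a,\dots,b\}$,
$[n]=[1,n]$ and $[c]_+=\max(c,0)$, and fix $n\ge3$. Our \emph{quivers} are
finite directed multigraphs on subsets of $[n]$, with no loops and no oriented
$2$-cycles. They are compared as labeled graphs.

Let $b_{ij}=b_{ij}(Q)$ be the number of arrows from $i$ to $j$ minus the number
from $j$ to $i$. The \emph{weight} of the edge $ij$ is $|b_{ij}|$, and $Q$ is
\emph{abundant} if all weights are at least $2$. We write $i\to j$ if
$b_{ij}>0$, and $A\to B$ if $a\to b$ for all $a\in A$ and $b\in B$. The two
\emph{neighborhoods} of a vertex $v$ are
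\[
 I(v)=\{i: i\to v\},\qquad O(v)=\{j: v\to j\}.
\]
Subquivers are always full: $Q|_A$ is the subquiver on $A$, and $Q\setminus A$
is the subquiver on the complement of $A$. A \emph{triangle} is a $3$-vertex
subquiver; it is \emph{cyclic} if it contains an oriented cycle.

\begin{definition}[\cite{FZ02}]
The \emph{mutation} $\mu_v(Q)$ is obtained from $Q$ by reversing the arrows at
$v$ and, for all $i,j\ne v$, replacing $b_{ij}$ by
\[
 b_{ij}+[b_{iv}]_+[b_{vj}]_+-[-b_{iv}]_+[-b_{vj}]_+ .
\]
\end{definition}

Thus $\mu_v$ does not change the subquivers on $I(v)$ and $O(v)$. It is an
involution, and it commutes with the reversal of all arrows and with restriction
to subquivers containing $v$. In $\mu_{(i_1,\dots,i_\ell)}$ the mutation at
$i_1$ is performed first, and $(i,j)^k$ stands for $k$ repetitions of $i,j$. A
sequence is \emph{reduced} if no two consecutive terms are equal.

The \emph{labeled mutation graph} of $Q$ has as vertices the quivers reachable
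from $Q$ by mutations, with an edge labeled $v$ joining $P$ to $\mu_v(P)$. A
\emph{mutation cycle} is a nonempty closed walk whose sequence of labels is
cyclically reduced. It is \emph{simple} if it visits no quiver twice before
closing up. Cycles that differ only in base point or direction are identified.

The next condition is a variant of the ascent condition of
\cite[Section~6]{FN25}.

\begin{definition}
A vertex $v$ of an abundant quiver is \emph{ascending} if
$b_{ji}<\max(b_{iv},b_{vj})$ for every path $i\to v\to j$. Equivalently, in each
cyclic triangle containing $v$, one of the edges at $v$ is strictly heavier than
the edge opposite $v$.
\end{definition}

\begin{lemma}\label{lem:ascent}
Let $i\to v\to j$ be a path in an abundant quiver $Q$, and put
$M=\max(b_{iv},b_{vj})$. If $b_{ji}<M$, then $b_{ij}(\mu_v(Q))>M$.
\end{lemma}

\begin{proof}
We have $b_{ij}(\mu_v(Q))=b_{iv}b_{vj}-b_{ji}>2M-M$.
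\end{proof}

The vertices $1$ and $2$, and the mutations at them, are called \emph{special}.
All other vertices and mutations are \emph{ordinary}.

Let $Q$ be an abundant quiver containing both special vertices. Name them
$u_0,u_1$ so that $u_0\to u_1$, put $q=b_{u_0u_1}(Q)$, and set $u_{j+2}=u_j$ for
$j\in\mathbb Z$. The \emph{line} of $Q$ is the sequence
\[
 (Q_j)_{j\in\mathbb Z},\qquad Q_0=Q,\quad Q_{j+1}=\mu_{u_j}(Q_j).
\]
It consists of all quivers obtained from $Q$ by special mutations. For an
ordinary vertex $x$, put $x(j)=b_{xu_j}(Q_j)$. The triangle $Q_j|_{\{1,2,x\}}$ is
\begin{equation}\label{eq:triangle}
 x\xrightarrow{\ x(j)\ }u_j\xrightarrow{\ q\ }u_{j-1}\xrightarrow{\ x(j-1)\ }x,
\end{equation}
where a negative label means that the arrows point the other way. For ordinary
vertices $x\neq y$, the mutation rule gives
\begin{gather}
 x(j-1)+x(j+1)=q\,[x(j)]_+,\label{eq:recurrence}\\
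 b_{xy}(Q_{j+1})-b_{xy}(Q_j)=[x(j)]_+[-y(j)]_+-[-x(j)]_+[y(j)]_+.
 \label{eq:increment}
\end{gather}
Since $q\ge2$, the recurrence \eqref{eq:recurrence} implies
\begin{equation}\label{eq:growth}
 0<x(j\mp1)<x(j)\quad\Longrightarrow\quad x(j)<x(j\pm1).
\end{equation}

The following rank-three facts are standard; compare \cite[Section~3]{FN25}.

\begin{lemma}\label{lem:phase}
Suppose that $Q_j|_{\{1,2,x\}}$ is abundant and acyclic for some $j$. Then it is
abundant for all $j$, and there is an integer $s$, the \emph{phase} of $x$, with
the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item We have $x(j)<0$ for $j\in\{s,s+1\}$, and $x(j)>0$ otherwise.
\item The vertex $x$ is a sink of $Q_j|_{\{1,2,x\}}$ exactly when $j=s$, and a
source exactly when $j=s+2$.
\item For $j\notin[s,s+2]$ this triangle is cyclic. For every $j$, the vertex
$x$ is ascending in it.
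\end{enumerate}
\end{lemma}

\begin{proof}
For the given $j$, the numbers $x(j-1)$ and $x(j)$ have absolute value at least
$2$ and are not both positive. By \eqref{eq:recurrence}, the two neighbors of a
negative term have sum zero. Hence there are consecutive terms $x(s)=-\alpha$
and $x(s+1)=-\beta$ with $\alpha,\beta\ge2$, and the sequence reads
\[
 \dots,\quad q\beta+\alpha,\quad \beta,\quad -\alpha,\quad -\beta,\quad
 \alpha,\quad q\alpha+\beta,\quad\dots
\]
By \eqref{eq:growth}, the terms keep increasing as we move outward. In
particular, of two consecutive positive terms at least one exceeds $q$. All
assertions now follow from \eqref{eq:triangle}.
\end{proof}

Part (i) of the next lemma is the cancellation that closes the cycles of
\cite{FN25}; it also occurs in \cite[Lemma~4.6]{LZ26}. Part (ii) is an
elementary instance of sign coherence \cite{DWZ10}.

\begin{lemma}\label{lem:minimum}
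Let $x$ and $y$ be distinct ordinary vertices with phases $s$ and $t$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $t<s$, then $b_{xy}(Q_t)=b_{xy}(Q_{s+2})$.
\item In all cases, $b_{xy}(Q_j)\ge b_{xy}(Q_{s+2})$ for every $j\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the difference \eqref{eq:increment} by $\delta_j$. It can be rewritten as
$\delta_j=x(j)[-y(j)]_+-[-x(j)]_+\,y(j)$.

(i) Put $W(j)=x(j)y(j+2)-x(j+1)y(j+1)$. Using $y(t)=-y(t+2)$ and
$x(s+1)=-x(s-1)$, we get
\begin{align*}
 \sum_{j=t}^{s+1}\delta_j
 &=-x(t)y(t)-x(t+1)y(t+1)+x(s)y(s)+x(s+1)y(s+1)\\
 &=W(t)-W(s-1).
\end{align*}
For $t<j<s$ both $x(j)$ and $y(j+1)$ are positive, so \eqref{eq:recurrence} gives
\[
 W(j)-W(j-1)=x(j)\bigl(y(j)+y(j+2)\bigr)-\bigl(x(j-1)+x(j+1)\bigr)y(j+1)=0.
\]
Hence the sum vanishes.

(ii) We have $\delta_j\le0$ for $j\in\{s,s+1\}$ and $\delta_j\ge0$ otherwise.
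This proves the claim for $j\ge s$. Moreover, $\delta_j=0$ for $j<p:=\min(s,t)$.
So for $j<s$ we have $b_{xy}(Q_j)\ge b_{xy}(Q_p)$, and
$b_{xy}(Q_p)\ge b_{xy}(Q_{s+2})$ by the previous case if $p=s$, and by (i) if
$p<s$.
\end{proof}

\section{Steady quivers and steady forks}\label{sec:steady}

\subsection{Steady quivers}
The following definition applies to quivers containing two, one or none of the
special vertices.

\begin{definition}\label{def:steady}
A quiver $Q$ is \emph{steady} if the quivers obtained from it by sequences of
special mutations, including $Q$ itself, satisfy these conditions.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item All of them are abundant.
\item There is a total order $\prec$ on the ordinary vertices such that, in all
of them, $x\to y$ whenever $x\prec y$.
\item If both special vertices are present, then for each ordinary vertex $x$
the triangle on $\{1,2,x\}$ is acyclic in at least one of them.
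\end{enumerate}
\end{definition}

Steadiness is clearly preserved by special mutations, by reversing all arrows,
and by passing to subquivers. Condition (S3) ensures that every ordinary vertex
has a phase when both special vertices are present.

\begin{lemma}\label{lem:steady-ascending}
Every ordinary vertex of a steady quiver is ascending.
\end{lemma}

\begin{proof}
By (S2), a cyclic triangle contains a special vertex. If it contains two, apply
Lemma~\ref{lem:phase}(iii). Otherwise it has the form $x\to y\to u\to x$ with
only $u$ special. By (S2), mutation at $u$ keeps the direction of $x\to y$, so
$b_{xy}>b_{yu}b_{ux}$. Hence $xy$ is the unique heaviest edge, and both $x$ and
$y$ are ascending in the triangle.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $Q$ be an abundant quiver on $A\sqcup B$ with $A\to B$. If $Q|_A$ and $Q|_B$
are steady, then so is $Q$.
\end{proposition}

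\begin{proof}
Suppose first that $A=\{z\}$ with $z$ ordinary. If $B$ contains at most one
special vertex, then mutation there decreases no $b_{zy}$ with $y$ ordinary. If
$B$ contains both, then $z$ has phase $-2$. Its weights to the special vertices
stay at least $2$ by Lemma~\ref{lem:phase}, and
$b_{zy}(Q_j)\ge b_{zy}(Q)\ge2$ for all $j$ and all ordinary $y\in B$ by
Lemma~\ref{lem:minimum}(ii). In either case $Q$ is steady, with $z$ first in the
order.

In general, induct on the number of ordinary vertices. We may assume that this
number is positive and that $A,B\ne\varnothing$. Then one of $A,B$ contains an
ordinary vertex and at most one special vertex. Reversing all arrows if
necessary, we may assume that it is $A$. Let $z$ be the first ordinary vertex in
the order of $Q|_A$. By induction, $Q\setminus z$ is steady.

If $z$ is a source of $Q$, the first paragraph applies. Otherwise $u\to z$ for
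the special vertex $u\in A$. Then $z$ is a source of $\mu_u(Q)$ with all weights
at least $2$: inside $A$ this holds because $Q|_A$ is steady, and the edges from
$z$ to $B$ are unchanged because $u\to z$ and $u\to B$. Since
$\mu_u(Q)\setminus z$ is steady, the first paragraph shows that $\mu_u(Q)$ is
steady. Hence so is $Q$.
\end{proof}

In particular, abundant acyclic quivers are steady, and mutation at a source or
a sink preserves steadiness.

\subsection{Steady forks}
We now modify \cite[Definition~2.1]{War14}, in which the two neighborhoods of
the point of return are required to be acyclic.

\begin{definition}\label{def:fork}
Let $Q$ be an abundant quiver and $v$ an ordinary vertex such that $Q|_{I(v)}$
and $Q|_{O(v)}$ are steady. Either neighborhood may be empty.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The vertex $v$ is \emph{regular} in $Q$ if it is ascending.
\item The quiver $Q$ is a \emph{steady fork} with \emph{return} $v$ if
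$b_{ji}>\max(b_{iv},b_{vj})$ for every path $i\to v\to j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Every ordinary vertex of a steady quiver is regular.
\item If $v$ is regular in $Q$, then $\mu_v(Q)$ is a steady fork with return $v$.
\item If $v$ is regular in both $Q$ and $\mu_v(Q)$, then $v$ is a source or a
sink.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:steady-ascending}, since subquivers of a
steady quiver are steady. Part (ii) follows from Lemma~\ref{lem:ascent}, since
$\mu_v$ exchanges the two neighborhoods of $v$ without changing the subquivers
on them. For (iii), a path through $v$ in $\mu_v(Q)$ cannot satisfy both the
inequality of a steady fork and that of an ascending vertex.
\end{proof}

\section{Mutation properties}\label{sec:mutation}

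The next theorem is the main step of the proof.

\begin{theorem}\label{thm:propagation}
Let $Q$ be a steady fork on $[n]$ with return $r$, and let $Q'$ be obtained from
$Q$ by a reduced sequence of $t\ge0$ special mutations. Then $Q'$ is abundant,
and every ordinary vertex $v$ is regular in $Q'$, provided that $v\ne r$ when
$t=0$.
\end{theorem}

\begin{proof}
The vertices of $Q$ fall into three cyclically arranged \emph{parts},
\[
 \{r\}\longrightarrow O(r)\longrightarrow I(r)\longrightarrow\{r\}.
\]
By Proposition~\ref{prop:extension}, deleting any one part leaves a steady
quiver. A triangle that meets all three parts has a unique heaviest edge, namely
the one opposite $r$. Given a part $N$, write $N^-$ and $N^+$ for the preceding
and following parts, so that $N^-\to N\to N^+$.

Let $t=0$, and let $N$ be the part containing $v$. Each triangle containing $v$
either misses a part or has its unique heaviest edge at $v$, so $v$ is ascending
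by Lemma~\ref{lem:steady-ascending}. Also $I(v)$ misses $N^+$ and $O(v)$ misses
$N^-$. Hence $v$ is regular.

Now let $t\ge1$. Reversing all arrows if necessary, we may assume that the first
mutation is at $u_0$, so that $Q'=Q_t$ in the line of $Q$. Let $N$ be the part
containing $u_0$. Since $u_0\to u_1$, all vertices of $N^-$ are ordinary. In
particular, $Q_j\setminus N^-$ is steady for every $j$.

\smallskip
\emph{Step 1: the edges at $N^-$.}
Let $a\in N^-$, and suppose that $u_0\to x$ in $Q$. If $x\in N$, then
$b_{xa}<0$. Otherwise $x\in N^+$, and the unique heaviest edge of the triangle
on $\{a,u_0,x\}$ is not $xa$, because $u_0\ne r$. In both cases
Lemma~\ref{lem:ascent} gives
\begin{equation}\label{eq:first}
 b_{ax}(Q_1)>\max\bigl(b_{au_0}(Q),\,b_{u_0x}(Q)\bigr).
\end{equation}
Taking $x=u_1$ and using \eqref{eq:growth}, we obtain
\begin{equation}\label{eq:increasing}
 2\le a(0)<a(1)<a(2)<\cdots,\qquad a(1)>q.
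\end{equation}
By \eqref{eq:increment}, it follows that for $j\ge0$ the subquiver $Q_j|_{N^-}$
is constant and $b_{ay}(Q_j)$ is nondecreasing for each ordinary $y\notin N^-$.
Moreover, $b_{ay}(Q_1)\ge2$. This is \eqref{eq:first} if $u_0\to y$ in $Q$;
otherwise $y\in N$ and $b_{ay}(Q_1)=b_{ay}(Q)$. Consequently, for every $j\ge1$
the quiver $Q_j$ is abundant, and
\begin{equation}\label{eq:source}
 u_{j-1}\longrightarrow N^-\longrightarrow
 [n]\setminus\bigl(N^-\cup\{u_{j-1}\}\bigr)\qquad\text{in }Q_j.
\end{equation}

\smallskip
\emph{Step 2: four steady subquivers.}
The following subquivers of $Q_t$ are steady:
\begin{enumerate}[label=(\alph*),leftmargin=3em]
\item $Q_t\setminus N^-$;
\item $Q_t\setminus u_{t-1}$;
\item $Q_t\setminus u_t$, if $t\ge2$;
\item $Q_t\setminus N^+$, if $u_0,\dots,u_{t-1}\in N$.
\end{enumerate}
Indeed, (a) and (d) arise from $Q\setminus N^-$ and $Q\setminus N^+$ by special
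mutations. Statement (b) follows from (a), \eqref{eq:source} and
Proposition~\ref{prop:extension}. For (c), note that
$Q_t\setminus u_t=\mu_{u_{t-1}}(Q_{t-1}\setminus u_{t-2})$ and apply (b) with
$t-1$ in place of $t$.

\smallskip
\emph{Step 3: $v$ is ascending in $Q_t$.}
By Lemma~\ref{lem:steady-ascending}, it suffices to consider a triangle
containing $v$ that lies in none of the subquivers of Step~2. Its vertices are
$u_{t-1}$, some $a\in N^-$, and a vertex $x$, where $x\in N^+$ if $t=1$ and
$x=u_t$ if $t\ge2$. By \eqref{eq:first} or \eqref{eq:increasing}, respectively,
its unique heaviest edge is $ax$. This is an edge at $v$, since $v\ne u_{t-1}$.

\smallskip
\emph{Step 4: the neighborhoods of $v$ in $Q_t$ are steady.}
By \eqref{eq:source}, the set $O(v)$ misses $u_{t-1}$ if $v\in N^-$, and misses
$N^-$ otherwise. So it is covered by (b) or (a). The set $I(v)$ is covered by
(b) or (c) unless $u_{t-1}\to v$ and, when $t\ge2$, also $u_t\to v$. In this
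remaining case we show that (d) applies and that $v\to N^+$ in $Q_t$, so that
$I(v)$ is covered by (d).

If $t=1$, then (d) applies. We have $v\to u_0$ in $Q$, so $v\notin N^+$. For
$v\in N^-$, use \eqref{eq:source}. For $v\in N$, the paths $v\to u_0\to N^+$ only
add to the arrows $v\to N^+$ of $Q$.

If $t\ge2$, then $v\notin N^-$ by \eqref{eq:source}. Thus $v$ is a vertex of the
steady quiver $Q\setminus N^-$, and its phase is $t$. By Lemma~\ref{lem:phase},
the triangle $Q|_{\{1,2,v\}}$ is cyclic. It lies in $N\cup N^+$ and contains
$u_0\in N$; since $N\to N^+$, it lies in $N$. Hence (d) applies and $N^+$
consists of ordinary vertices. By (S2) for $Q\setminus N^-$, the relation
$v\to N^+$ persists in $Q_t$.
\end{proof}

\begin{corollary}\label{cor:regular}
Along a reduced mutation sequence starting at a steady quiver on $[n]$, all
quivers are abundant and every ordinary mutation is performed at a regular
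vertex.
\end{corollary}

\begin{proof}
Until the first ordinary mutation the quivers are steady, so
Lemma~\ref{lem:regular}(i) applies. A mutation at a regular vertex produces a
steady fork with that vertex as return, by Lemma~\ref{lem:regular}(ii).
Theorem~\ref{thm:propagation} then carries the assertion up to and including the
next ordinary mutation.
\end{proof}

\begin{theorem}\label{thm:at-most-one}
The labeled mutation graph of a steady quiver $Q$ on $[n]$ has at most one
simple cycle.
\end{theorem}

\begin{proof}
Let $G$ be the connected subgraph traced out from $Q$ by special mutations and
by mutations at ordinary sources and sinks. All quivers in $G$ are steady, by
Proposition~\ref{prop:extension}.

Consider a reduced closed walk based at $Q$. Corollary~\ref{cor:regular} applies
both to this walk and to its reverse. Hence the label of each ordinary edge of
the walk is regular at both ends of that edge, and is a source or a sink by
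Lemma~\ref{lem:regular}(iii). So the walk lies in $G$. Every simple cycle is
part of such a walk: take a shortest path from $Q$ to the cycle, go around once,
and return along the path. Thus every simple cycle lies in $G$.

The special edges divide $G$ into lines. Along a line $(P_j)$, the phase of the
vertex $3$ in $P_j$ drops by one at each step. So the $P_j$ are distinct, and
the line is a two-way infinite path. An ordinary sink of $P_j$ must be the last
vertex in the order (S2), and by Lemma~\ref{lem:phase}(ii) that vertex is a sink
for exactly one $j$. Likewise, an ordinary source occurs exactly once on the
line. Hence each line carries exactly two ends of ordinary edges of $G$.

A simple cycle that meets a line must therefore use both of these ends, together
with the segment of the line between them. Since $G$ is connected, the cycle
meets every line of $G$. So it consists of all ordinary edges of $G$ and all
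these segments, and is uniquely determined.
\end{proof}

\section{The cycle of a nucleus-extension quiver}\label{sec:cycle}

\begin{definition}[{\cite[Definition~5.2]{LZ26}}]\label{def:nucleus-extension}
Take $n\ge4$, $3\le m\le n-1$, $k\ge1$, and integers $q_{ij}\ge2$ for
$1\le i<j\le n$. Let $R$ be the quiver on $[m]$ with $b_{ij}(R)=q_{ij}$ for
$i<j$. The \emph{nucleus-extension quiver} $X^0$ on $[n]$ is given by
\[
 X^0|_{[m]}=\mu_{(2,1)^k}(R),\qquad b_{ij}(X^0)=q_{ij}\quad(i<j,\ j>m).
\]
Let $\Gamma$ be the walk of length $n+4k$ that starts at $X^0$ and has labels
\begin{equation}\label{eq:word}
 (n,n-1,\dots,m+1)\,(1,2)^k\,(m,m-1,\dots,1)\,(2,1)^k.
\end{equation}
\end{definition}

The quivers of \cite[Theorem~1.1]{FN25} are those with $m=n-1$. That $\Gamma$ is
a simple cycle is due to \cite{FN25} in that case and to \cite{EN25} in general;
we include a verification so that the proof is self-contained.

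\begin{lemma}\label{lem:closed}
The quiver $X^0$ is steady, and the walk $\Gamma$ is closed.
\end{lemma}

\begin{proof}
Put $D=[3,m]$ and $T=[m+1,n]$. The quivers $R$ and $X^0|_T$ are abundant and
acyclic, hence steady. So $X^0|_{[m]}$ is steady, and since $[m]\to T$,
Proposition~\ref{prop:extension} shows that $X^0$ is steady.

The mutations at $n,\dots,m+1$ take place at sinks. Their net effect is to
reverse the arrows between $[m]$ and $T$; call the result $Y$. In $Y$ we have
$1\to2$, so $(1,2)^k$ leads to $Y_{2k}$, and $Y_{2k}|_{[m]}=R$. In the line of
$Y$, the vertices of $T$ have phase $-2$ and those of $D$ have phase $2k$. By
\eqref{eq:increment}, the quivers $Y$ and $Y_{2k}$ agree on $D\cup T$. Hence the
mutations at $m,\dots,3$ again take place at sinks, and they reverse the arrows
between $D$ and its complement; call the result $Z$. In the line of $Z$, the
vertices of $D$ have phase $-2$ and those of $T$ have phase $-2k-2$.

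The remaining labels $(2,1)^{k+1}$ lead to $Z_{-2k-2}$, which we compare with
$X^0$. On $[m]$, the first two mutations are at sinks and restore $R$, and the
others give $X^0|_{[m]}$. On $\{1,2\}\cup T$, the quiver $Z$ agrees with
$Y_{2k}$, so $Z_{-2k-2}$ agrees with $Y_{-2}$. On this set $Y_{-2}$ arises from
$Y$ by sink mutations at $2$ and $1$, so it agrees with $X^0$. Finally, for
$x\in D$ and $y\in T$, Lemma~\ref{lem:minimum}(i) gives
$b_{xy}(Z_{-2k-2})=b_{xy}(Z)=q_{xy}$. Thus $Z_{-2k-2}=X^0$.
\end{proof}

\begin{theorem}[Li--Zhu]\label{thm:main}
The walk $\Gamma$ is a simple cycle, and the labeled mutation graph of $X^0$ has
no other simple cycle.
\end{theorem}

\begin{proof}
The sequence \eqref{eq:word} is cyclically reduced, so $\Gamma$ is a mutation
cycle by Lemma~\ref{lem:closed}. In particular, the graph is not a tree. Since
$X^0$ is steady, Theorem~\ref{thm:at-most-one} shows that the graph consists of
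one simple cycle with trees attached. A mutation cycle in such a graph winds
around the simple cycle some number of times. The label $n$ occurs only once in
\eqref{eq:word}, so $\Gamma$ winds around exactly once.
\end{proof}

\begin{remark}
Theorem~\ref{thm:at-most-one} also covers quivers with more layers. Start with
an abundant quiver on $\{1,2\}$, and repeatedly either mutate at a special
vertex or adjoin a source or a sink with all weights at least $2$. By
Proposition~\ref{prop:extension}, every quiver obtained in this way is steady.
A nucleus-extension quiver uses just one round of mutations, between two rounds
of adjoining sinks.
\end{remark}

\end{document}
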